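# A short proof of the uniform $C^r$-parameterization theorem for power-subanalytic sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the members of a power-subanalytic family of $m$-dimensional subsets of $[-1,1]^n$ are covered by $cr^m$ definable analytic charts of $C^r$-norm at most $1$, with $c$ independent of $r$ and of the member. Starting from the preparation theorem, the proof consists of one induction, which tracks only first derivatives, and one application of Cauchy's inequality.

## 1. Introduction

Throughout, *definable* refers to a fixed o-minimal structure $\mathbb R^K_{\mathcal F}$, where $\mathcal F$ is a Weierstrass system and $K$ is a subfield of its field of exponents [M]. Examples are the structures of semialgebraic, globally subanalytic and power-subanalytic sets, the last being $\mathbb R_{\rm an}^{\rm pow}$.

Put $I=(0,1)$, and let $I^0$ be a point. As in [VH1, VH2, BN], the $C^r$-norm of a function $f$ is
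$$\sup_x\ \max_{|\nu|\le r}\ \frac{|\partial^\nu f(x)|}{|\nu|!},$$
and the $C^r$-norm of a map is the maximum over its components.

**Theorem.** *Let $T\subset\mathbb R^k$ and $X\subset T\times[-1,1]^n$ be definable, with fibres $X_t$ nonempty and of dimension at most $m$. There is an integer $c$ such that, for every integer $r\ge1$, there are definable maps*
$$f_{r,i}:T\times I^m\to[-1,1]^n\qquad(1\le i\le cr^m)$$
*with the following property. For every $t\in T$, the maps $f_{r,i}(t,\cdot)$ are real analytic, they have $C^r$-norm at most $1$, and the union of their images is $X_t$.*

The main theorem of Van Hille [VH1] is this statement with $cr^{m^3}$ in place of $cr^m$.

### Previous results

$C^r$-parameterizations are due to Yomdin [Y] and Gromov [G] for semialgebraic sets, and to Pila and Wilkie [PW] for o-minimal structures. In the present setting, Cluckers, Pila and Wilkie [CPW] bounded the number of charts by a polynomial in $r$. Van Hille obtained $cr^{m^3}$ in [VH1] and then $cr^m$ in [VH2], which is the best bound I know of.

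For subanalytic sets, Binyamini and Novikov [BN] had already obtained $cr^m$ from their theory of complex cells. Carmon [C] extended their approach to analytically generated sharply o-minimal structures. These two results do not allow irrational powers. A diophantine consequence of [CPW] was recently extended to $\mathbb R_{\rm an,exp}$ in [BCN], again using complex cells.

The proofs in [CPW, VH1, VH2] all start from Miller's preparation theorem and then have three stages.

1. They prove or invoke a pre-parameterization theorem. It makes the functions and the walls of the cells monomial in all variables, up to units. It also makes these monomials $C^1$-bounded, by inverting the one with the largest derivative.
2. They bound higher derivatives of compositions by the multivariate Faà di Bruno formula.
3. They control the higher derivatives of a map from the cube onto each cell.

### What is new

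The new contribution is a proof that needs none of these stages and still gives the bound of [VH2]. It rests on a single inequality for first derivatives, (2) below. This inequality is preserved by products, positive real powers, analytic units, and the parameterization of half a hyperbola. By the preparation theorem, no other operations are needed. We therefore obtain directly finitely many explicit charts, defined on cubes and independent of $r$. The order $r$ enters only in the last step.

Several ingredients have precedents. The power substitution, the choice of the smallest coordinate in Lemma 4, and the use of values on the walls as inductive data come from [CPW]. Interpolating linearly between the walls before substituting powers is done in [VH2]. Cauchy estimates are used for the same purpose in [BN, §10]. Our cut at the geometric mean is analogous to the halving of annuli in [BN] and to the three-chart parameterization of the hyperbola in [VH3].

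### The input

We use basic o-minimality, namely cells, dimension and definable choice [D]. We also use the same preparation theorem as the earlier proofs. It is due to Miller [M], following Parusiński [P] and Lion–Rolin [LR]. We quote the part we need from [CPW, Proposition 4.4.2]. It prepares only the last variable and gives no bounds on the derivatives of $a_j$, $\theta$ or the walls.

**Preparation theorem.** *Let finitely many bounded definable functions be given on a definable set $X\subset\mathbb R^e\times\mathbb R$, with coordinates $(\xi,y)$. Then $X$ has a finite partition into cells $C$, each of which is a graph or a band over its projection $B\subset\mathbb R^e$, such that the following holds for each band $C$.*

*There are a continuous definable function $\theta:B\to\mathbb R$, whose graph is disjoint from $C$, and a bounded map $b=(b_1,\dots,b_l)$ on $C$ with*
$$b_j(\xi,y)=a_j(\xi)\,|y-\theta(\xi)|^{\lambda_j},\qquad a_j\text{ definable},\quad\lambda_j\in K.$$
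*Each given function $f$ can be written on $C$ as*
$$f=b_j\cdot F(b),\tag{1}$$
*where $j$ and $F$ depend on $f$, and $F$ is real analytic and nowhere zero on a neighbourhood of the compact set $\overline{b(C)}$.*

## 2. Good functions

We consider functions on $S\times I^d$, where $S$ is a set of parameters $t$. We usually omit $t$ from the notation, and we never differentiate with respect to it. The notation $U\lesssim V$ means $U\le MV$ for a constant $M$ independent of $t$ and of all other variables. For $x\in I^d$ put
$$D_\varepsilon(x)=\{z\in\mathbb C^d:\ |z_i-x_i|<\varepsilon x_i\ \text{ for all } i\}.$$

**Definition.** A bounded function $g:S\times I^d\to(0,\infty)$ is *good* if there are constants $A>0$ and $\varepsilon\in(0,1]$ with the following property. For all $t\in S$ and $x\in I^d$, the germ of $g(t,\cdot)$ at $x$ extends holomorphically to $D_\varepsilon(x)$, and
$$x_i\,|\partial_i g(z)|\le A\min\{g(x),\,x_i^{\varepsilon}\}\qquad(z\in D_\varepsilon(x),\ 1\le i\le d).\tag{2}$$

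Positive bounded functions of $t$ alone are good, and so are the coordinates $x_i$. A good function stays good when a dummy variable is added.

We may always decrease $\varepsilon$ while keeping $A$ fixed. Integrating (2) along the segment from $x$ to $z$ gives
$$|g(z)-g(x)|\le dA\varepsilon\, g(x)\qquad(z\in D_\varepsilon(x)).\tag{3}$$

**Lemma 1.** *Let $g_1,\dots,g_l$ be good and put $g=(g_1,\dots,g_l)$. A positive function $h$ is good in each of the following cases.*

*(a) $h=F(g)$, where $F$ is real analytic near the closure of the range of $g$, and $g_j\lesssim h$ for all $j$.*

*(b) $h=\prod_j g_j^{\lambda_j}$ with $\lambda_j\in\mathbb R$, and there is $\eta\in(0,1]$ such that $h\lesssim g_j^{\eta}$ for all $j$.*

*In particular, a product of nonnegative powers of good functions is good.*

*Proof.* In both cases $h$ is bounded. Choose $A$ and $\varepsilon$ that work for all the $g_j$.

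(a) The closure of the range of $g$ is compact. So, for some $\delta>0$, the function $F$ extends holomorphically, with bounded first derivatives, to the complex $\delta$-neighbourhood of this set. By (3), once $\varepsilon$ is small enough, $g$ maps every $D_\varepsilon(x)$ into this neighbourhood. The chain rule then gives
$$x_i|\partial_i h(z)|\lesssim\sum_j\min\{g_j(x),x_i^\varepsilon\}\lesssim\min\{h(x),x_i^\varepsilon\}.$$

(b) By (3), once $\varepsilon$ is small enough, $|g_j(z)/g_j(x)-1|\le\frac12$ on $D_\varepsilon(x)$. So $h$ extends holomorphically to $D_\varepsilon(x)$ by principal branches, and $|h(z)|\lesssim h(x)$. From $\partial_i h=h\sum_j\lambda_j\,\partial_i g_j/g_j$ we get
$$x_i|\partial_i h(z)|\lesssim h(x)\sum_j\min\Bigl\{1,\frac{x_i^\varepsilon}{g_j(x)}\Bigr\}.$$
The right side is $\lesssim h(x)$. It is also $\lesssim x_i^{\eta\varepsilon}$, because $\min\{1,a\}\le a^\eta$ for $a>0$ and $h\lesssim g_j^\eta$. Thus $h$ satisfies (2) with $\eta\varepsilon$ in place of $\varepsilon$.

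For the last assertion, omit the factors with exponent $0$ and apply (b) with $\eta$ the minimum of $1$ and the remaining exponents. ∎

The next lemma parameterizes one half of the hyperbola $pq=w^2$ in the unit square.

**Lemma 2.** *Let $w<1$ be good on $S\times I^d$, and let $s\in I$ be a new variable. Then*
$$p=w+(1-w)s\qquad\text{and}\qquad q=w^2/p$$
*are good on $S\times I^{d+1}$. As $s$ runs through $I$, the function $p$ runs bijectively through $(w,1)$, and $q$ runs bijectively through $(w^2,w)$.*

*Proof.* The function $p$ is a polynomial in $w$ and $s$, with $w\le p$ and $s\le p$. It is therefore good by Lemma 1(a). Since $q\le w\le p$, the function $q=w^2p^{-1}$ is good by Lemma 1(b) with $\eta=1$. The last statement is clear. ∎

## 3. The induction

A *chart* of a definable set $X\subset\mathbb R^k\times[-1,1]^n$ is an injective definable map
$$\phi:S\times I^d\to X,\qquad \phi(t,x)=(t,\phi_t(x)),$$
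where $S\subset\mathbb R^k$ is nonempty and definable, and $d\ge0$.

**Proposition 3.** *Let finitely many positive bounded definable functions be given on a definable set $X\subset\mathbb R^k\times[-1,1]^n$. Then $X$ is covered by the images of finitely many charts $\phi$ such that $f\circ\phi$ is good for every given function $f$.*

*Proof.* We may assume that $X$ is nonempty, and we use induction on $n$. For $n=0$, take the identity map, with $S=X$ and $d=0$.

For $n>0$, write points as $(\xi,y)$ with $\xi\in\mathbb R^k\times[-1,1]^{n-1}$, and apply the preparation theorem. It suffices to cover one cell $C$, with base $B$.

If $C$ is the graph of $\gamma:B\to\mathbb R$, apply the induction hypothesis to $B$ and the functions $f(\xi,\gamma(\xi))$. Each resulting chart $\psi$ of $B$ gives a chart $(\psi,\gamma\circ\psi)$ of $C$, and these charts are as required.

Now let $C$ be a band. Since $C$ is connected, $y-\theta(\xi)$ has constant sign on it. We can therefore use $u=|y-\theta(\xi)|$ as the last coordinate, and $C$ becomes
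$$\xi\in B,\qquad \alpha(\xi)<u<\beta(\xi),$$
with $\alpha,\beta$ definable and $0\le\alpha<\beta<\infty$.

*Reduction to the monomials $b_j=a_ju^{\lambda_j}$.* After partitioning $B$, we may assume that $\alpha$ and each $a_j$ have constant sign (positive, zero or negative). Drop the $b_j$ that vanish, replace the negative ones by $-b_j$, and adjust the functions $F$ accordingly. The leading factor in (1) is never dropped, since $f>0$. So (1) still holds, now with all $b_j>0$.

Each $F(b)$ is then positive. It is bounded below by a positive constant, because $F$ has no zero on $\overline{b(C)}$. Hence $b_j\lesssim F(b)$ for all $j$. If all the $b_j\circ\phi$ are good, then $F(b\circ\phi)$ is good by Lemma 1(a), and so is the product $f\circ\phi$. It thus suffices to make the $b_j$ good.

*Rewriting the monomials.* Let $c_j(\xi)$ be the supremum of $b_j$ over $\alpha(\xi)<u<\beta(\xi)$. This is a positive bounded definable function on $B$. Since $b_j$ is monotone in $u$,
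$$b_j=\begin{cases}c_j\,(u/\beta)^{\lambda_j}&\text{if }\lambda_j\ge0,\\[2pt] c_j\,(\alpha/u)^{|\lambda_j|}&\text{if }\lambda_j<0.\end{cases}\tag{4}$$
The second case cannot occur when $\alpha=0$, because $b_j$ is bounded.

*Case $\alpha=0$.* Apply the induction hypothesis to $B$ and the $c_j$. Extend each resulting chart $\xi=\psi(t,x)$ by $u=\beta(\xi)s$, with $s\in I$ a new variable. These charts cover $C$. By (4), $b_j$ pulls back to $(c_j\circ\psi)\,s^{\lambda_j}$, which is good by Lemma 1.

*Case $\alpha>0$.* Apply the induction hypothesis to $B$, the $c_j$ and the function $\sqrt{\alpha/\beta}$. For each resulting chart $\xi=\psi(t,x)$, the function $w=\sqrt{\alpha/\beta}\circ\psi$ is good and less than $1$. Let $p,q$ be as in Lemma 2. Extend $\psi$ in three ways, by the choices of $u$ in the first column below. The middle choice uses no new variable.

| $u$ | part of the fibre covered | $u/\beta$ | $\alpha/u$ |
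|---|---|---|---|
| $\beta p$ | $\sqrt{\alpha\beta}<u<\beta$ | $p$ | $q$ |
| $\beta w$ | $u=\sqrt{\alpha\beta}$ | $w$ | $w$ |
| $\beta q$ | $\alpha<u<\sqrt{\alpha\beta}$ | $q$ | $p$ |

These maps are definable and injective, and as $\psi$ varies they cover $C$. In each of them, $c_j$, $u/\beta$ and $\alpha/u$ pull back to good functions. By (4) and Lemma 1, so does every $b_j$. ∎

## 4. From good functions to $C^r$-charts

**Lemma 4.** *Let $g$ be good on $S\times I^d$, with constants $A$ and $\varepsilon$, and let $N\ge\max\{A,1/\varepsilon\}$ be an integer. For every integer $r\ge1$, the function*
$$G(t,s)=g(t,s_1^{Nr},\dots,s_d^{Nr})$$
*is real analytic in $s\in I^d$ and satisfies*
$$|\partial^\nu G|\le\nu!\,(2N^2r)^{|\nu|}\qquad(1\le|\nu|\le r).$$

*Proof.* We may take $A=N$ and $\varepsilon=1/N$. Put $R=Nr$ and $\rho=1/(2N^2r)$. Then
$$(1+\rho)^R\le e^{\varepsilon/2}<1+\varepsilon\le2 .$$
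Fix $t\in S$ and $s\in I^d$, and put $x=(s_1^R,\dots,s_d^R)$. For $\zeta\in D_\rho(s)$ we have
$$|\zeta_i^R-x_i|\le\bigl((1+\rho)^R-1\bigr)x_i<\varepsilon x_i.$$
So $G$ extends holomorphically to $D_\rho(s)$. Since $x_i^\varepsilon=s_i^r$, the chain rule and (2) give
$$|\partial_iG(\zeta)|\le R\,|\zeta_i|^{R-1}\cdot N\,\frac{s_i^{r}}{s_i^{R}}\le 2NR\,s_i^{r-1}=\rho^{-1}s_i^{r-1}.$$

Let $1\le|\nu|\le r$. Among the indices $i$ with $\nu_i>0$, choose one for which $s_i$ is smallest, and write $\partial^\nu=\partial^\mu\partial_i$. Cauchy's inequality for $\partial_iG$ on the polydisc $D_\rho(s)$ gives
$$|\partial^\nu G(s)|\le\mu!\,\rho^{-1}s_i^{r-1}\prod_j(\rho s_j)^{-\mu_j}\le\nu!\,\rho^{-|\nu|}s_i^{\,r-|\nu|}\le\nu!\,\rho^{-|\nu|}.\qquad∎$$

**Proof of the Theorem.** Let $y_1,\dots,y_n$ be the coordinates on $[-1,1]^n$. Apply Proposition 3 to $X$ and the functions $2+y_1,\dots,2+y_n$. We obtain $J$ charts $\phi:S\times I^d\to X$, where $S\subset T$ and $d$ depend on the chart. Each $\phi_t:I^d\to X_t$ is definable and injective, so $d\le m$.

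Choose one integer $N$ to which Lemma 4 applies for all the functions $(2+y_j)\circ\phi$. Neither $J$ nor $N$ depends on $r$ or $t$.

Given $r$, put $L=2N^2r$. The maps
$$\Phi_t(s)=\phi_t(s_1^{Nr},\dots,s_d^{Nr})$$
are analytic and have the same images as the $\phi_t$. They are definable jointly in $(t,s)$, since $Nr$ is an integer. By Lemma 4, for $1\le|\nu|\le r$, the components of $\partial^\nu\Phi_t$ are bounded in absolute value by $\nu!\,L^{|\nu|}$.

The cube $I^d$ is the union of the open cubes
$$\frac{v}{2L}+\frac1L\,I^d,\qquad v\in\{0,1,\dots,2L-2\}^d.$$
Each map $s\mapsto\Phi_t\bigl(\frac v{2L}+\frac sL\bigr)$ takes values in $X_t\subset[-1,1]^n$. For $1\le|\nu|\le r$, its derivative of order $\nu$ is bounded by $\nu!\le|\nu|!$. So it has $C^r$-norm at most $1$. Together these maps cover $X_t$, and their number is at most
$$J(2L)^m=cr^m,\qquad c=J(4N^2)^m.$$

Finally, add $m-d$ dummy variables to each map. Extend it to $t\in T\setminus S$ as the constant map with value $\sigma(t)$, where $\sigma(t)\in X_t$ is a definable choice function. Repeat maps if necessary to obtain exactly $cr^m$ of them. ∎

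**Remark.** The norm in [CPW] does not divide by $|\nu|!$. Since $\nu!\le r^{|\nu|}$ for $|\nu|\le r$, cubes of side $1/(Lr)$ give $cr^{2m}$ charts for that norm. This recovers [CPW, Theorem 2.1.3] with the exponent found in [VH2].
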